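# On the cellularity of closed $P$-sets in the space $\omega^*$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is consistent, with any possible value $\mathfrak c>\omega_1$ of the continuum, that every nonempty closed $P$-set in $\omega^*$ has cellularity $\mathfrak c$. For $\mathfrak c=\omega_2$ this can be forced over $L$ by a ccc forcing. In particular, some ccc extension of $L$ has no $P$-points.

A closed set in $\omega^*=\beta\omega\setminus\omega$ is a $P$-set if it lies in the interior of every $G_\delta$ set containing it. Shelah [S] constructed a model without $P$-points, and Mekler [M] one without measures having the additive property. Frankiewicz, Shelah and Zbierski [F-S-Z] eliminated all ccc closed $P$-sets. Frankiewicz, Grzech and Zbierski [F-G-Z] eliminated those with the $\mathfrak c$-chain condition; to our knowledge this has been known only with $\mathfrak c=\omega_2$. Chodounský and Guzmán [C-G] (see also [C-G-V]) used Silver forcing to remove $P$-points with $\mathfrak c$ arbitrarily large. Their argument concerns ultrafilters, and its analogue for measures is left open in [B-C-M]. Hart and van Mill [H-vM, Question 50] ask whether a ccc extension of $L$ can have no $P$-points. The random model does have them [D-G].

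We consider the following statement.

$(*)$ *Every nonempty closed $P$-set in $\omega^*$ meets each member of some family of $\mathfrak c$ pairwise disjoint clopen subsets of $\omega^*$.*

**Theorem A.** *Assume CH and let $\kappa=\kappa^\omega\ge\omega_2$. Then $\mathfrak c=\kappa$ and $(*)$ hold in a cofinality preserving forcing extension.*

**Theorem B.** *Assume $\diamondsuit$, $\square_{\omega_1}$ and $2^{\omega_1}=\omega_2$, all of which hold in $L$. Then some ccc $\omega^\omega$-bounding forcing forces $\mathfrak c=\omega_2$ and $(*)$.*

The bound in $(*)$ is optimal, since $\omega^*$ has weight $\mathfrak c$. So is the range of $\kappa$: CH gives a $P$-point, and over a model of GCH Theorem A covers every cardinal above $\omega_1$ of uncountable cofinality. Theorem B answers the question of Hart and van Mill.

Instead of iterating proper forcings, we destroy all the unwanted $P$-sets by one ccc forcing, made of partial functions any two of which disagree only finitely often. Partial functions with domains in an ideal come from [G]. Their use in Lemma 2.2 adapts the argument of [S] and [F-S-Z, 2.5]. Thinning a forcing to a ccc one by sealing dense sets is Jensen's idea [J]; see [V] for a version with $\mathfrak c=\omega_2$ and [K-L] for Silver conditions. The use of $\square$ with $\diamondsuit$ at cofinality $\omega_1$ is also due to Jensen (see [D-J]).

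**Sec.1.** All ideals contain the finite sets. A nonempty closed $P$-set $X$ corresponds to the proper $P$-ideal $I=\{A\subseteq\omega: A^*\cap X=\emptyset\}$. Call the sets outside $I$ *positive*. Then $(*)$ says that every proper $P$-ideal on $\omega$ has an almost disjoint family of $\mathfrak c$ positive sets. Our ground models satisfy CH, so we may fix a maximal $P$-ideal $J$ on $\omega$.

List $T=2^{<\omega}$ as $s_0,s_1,\dots$ in order of nondecreasing length, so that $|s_i|\le i$. For $E\subseteq T$ and $y\in2^\omega$ put $E[y]=\{k: y{\restriction}k\in E\}$. For a strictly increasing sequence $a=\langle a_i:i<\omega\rangle$ of natural numbers put

$$S_a=\{t\in T:\ s_i\subseteq t\text{ and }a_i\le|t|<a_{i+1},\text{ for some }i\}.$$

Since $|s_i|\le a_i$, the set $S_a[y]$ is the union of the intervals $[a_i,a_{i+1})$ with $s_i\subseteq y$. Hence

$$\text{for each }a,\text{ the sets }S_a[y],\ y\in2^\omega,\text{ are pairwise almost disjoint.}\tag{1.1}$$

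A $P$-ideal on $T$, possibly improper, is *admissible* if it contains all the sets $S_a$. The intersection of countably many admissible ideals $\mathcal I_j$ is admissible. Indeed, let the sets $E_n$ lie in every $\mathcal I_j$. For each $j$ there is a function $m_j$ with $\bigcup_n\{t\in E_n:|t|\ge m_j(n)\}\in\mathcal I_j$. A function eventually dominating all the $m_j$ works for all $j$ at once.

Fix an ordinal $\theta$, whose elements we call *columns*. Each column $\xi$ is either *plain* or *attached* to a plain column $\alpha(\xi)<\xi$.

- A plain column $\xi$ has the *cells* $(\xi,k)$, $k<\omega$. Such a cell has height $k$ and possible values $0,1$.
- An attached column $\xi$ has the cells $(\xi,t)$, $t\in T$. Such a cell has height $|t|$, and its possible values are the elements of $2^{|t|}$.

Within one column we identify cells with their second coordinates. Let $p$ assign possible values to countably many cells. Its *shape* at $\xi$ is the part of its domain in the column $\xi$. We call $p$ a *pattern* if its shapes at plain columns belong to $J$.

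We write $p{\restriction}\xi$ for the restriction of $p$ to the columns below $\xi$, and $p-e$ for $p$ with a finite set $e$ of cells removed from its domain. The relation $p\subseteq_*q$ refers to patterns as sets of pairs. Two patterns are *coherent* if they assign different values to only finitely many cells. A set of patterns is coherent if any two of its members are.

Let $z$ assign possible values to all cells. Every plain cell is *active* for $z$. An attached cell $(\xi,t)$ is active for $z$ if $z(\alpha(\xi),k)=t(k)$ for all $k<|t|$. Put

$$[p]=\{z:\ z\text{ agrees with }p\text{ at all cells of }\operatorname{dom}p\text{ active for }z\}.$$

This set is nonempty, and $[p\cup q]=[p]\cap[q]$ whenever $p\cup q$ is a function. An inclusion $[q]\subseteq[r_1]\cup\dots\cup[r_m]$ depends on countably many cells only, so it is unaffected by $\sigma$-closed forcing.

**1.2. Lemma.** *Let $\mathcal I$ be $J$ if the column $\xi$ is plain, and an admissible ideal otherwise. For every $a$ there is an $S\in\mathcal I$ with the following property. For all $z$ and $h\ge1$ there is an $i$ with $|s_i|=h$ such that $S$ contains every cell of the column $\xi$ which is active for $z$ and has height in $[a_i,a_{i+1})$.*

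**Proof.** If $\xi$ is attached, take $S=S_a$, and let $s_i$ consist of the first $h$ values of $z$ in the column $\alpha(\xi)$. If $\xi$ is plain, then the union of the intervals $[a_i,a_{i+1})$ over even $i$ or over odd $i$ belongs to $J$. Both parities occur among the $i$ with $|s_i|=h$. QED

For a coherent set $\mathcal C$ of patterns below $\mu\le\theta$, let $\langle\mathcal C\rangle$ consist of the patterns below $\mu$ which are almost contained in a union of finitely many members of $\mathcal C$. This set is again coherent.

**Definition.** *A family on $\mu$ is a nonempty coherent set $R$ of patterns below $\mu$ with $\langle R\rangle=R$. It is regarded as a forcing, with $p\le q$ iff $[p]\subseteq[q]$.*

For $\xi\le\mu$, the set $R_\xi=\{p{\restriction}\xi:p\in R\}\subseteq R$ is a family on $\xi$.

**1.3. Lemma.** *Let $R$ be a family and $p,q\in R$.*

(a) *If $[p]\cap[q]\ne\emptyset$, then there is an $r\in R$ with $r\supseteq p$ and $r\le q$.*

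(b) *The conditions $q-e$, for finite $e$, form a countable predense set.*

**Proof.** (a) Take $z\in[p]\cap[q]$. The finitely many cells at which $p$ and $q$ disagree are inactive for $z$. Extend $p$ by the values of $q$ outside $\operatorname{dom}p$, and by the finitely many plain values of $z$ which make these cells inactive. The resulting $r$ is as required.

(b) If $e$ is the set of cells where $p$ and $q$ disagree, then $p\cup(q-e)\in R$. QED

Thus $p$ and $q$ are compatible iff $[p]$ meets $[q]$. Also, every condition is contained, as a function, in a member of any given dense open set.

Let $U$ be a partial order and $D$ a set of pairs $(r,u)$, where $r$ is a pattern and $u\in U$. A pattern $q$ *seals* $D$ if for every finite $e$ and every $u\in U$ there are $u'\le u$ and $r_1,\dots,r_m$ such that

$$(r_1,u'),\dots,(r_m,u')\in D\quad\text{and}\quad[q-e]\subseteq[r_1]\cup\dots\cup[r_m].$$

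If $q$ seals $D$ and $q\subseteq_*q'$, then $q'$ seals $D$. Let $\mathbf C$ be $\omega^{<\omega}$, ordered by reverse inclusion.

**Definition.** *A family $R$ is good if*

(G1) *for every countable $\mathcal P\subseteq R$ there is a $q\in R$ with $p\subseteq_*q$ for all $p\in\mathcal P$;*

(G2) *every dense open $D\subseteq R\times\mathbf C$ is sealed by some $q\in R$.*

**1.4. Lemma.** *Let $R$ be good.*

(a) *If $U_n$ are countable partial orders and $D_n\subseteq R\times U_n$ are dense open, for $n<\omega$, then a single $q\in R$ seals all the $D_n$.*

(b) *$R$ is ccc.*

(c) *For every name $\dot g$ for an element of $\omega^\omega$ there is a $g$ such that $R$ forces $\dot g\le_*g$.*

**Proof.** (a) By (G1) it suffices to treat one $D\subseteq R\times U$. Choose $\pi:\mathbf C\setminus\{\emptyset\}\to U$ so that the values $\pi(\langle n\rangle)$ list $U$ and the values $\pi(t^\frown n)$ list $\{u:u\le\pi(t)\}$. Apply (G2) to $\{(r,t):t\neq\emptyset,\ (r,\pi(t))\in D\}$.

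(b) Let $A$ be a maximal antichain. By (a) with a one-point order, there is a $q$ such that each $[q-e]$ is covered by finitely many sets $[r]$, with $r$ below a member of $A$. By Lemma 1.3 these countably many conditions $r$ form a predense set. Hence $A$ is countable.

(c) Let $q$ seal, for every $n$, the set of conditions deciding $\dot g(n)$. Then each $q-e$ forces $\dot g\le g_e$ for some ground model function $g_e$. Let $g$ eventually dominate these countably many functions. QED

**Sec.2.** In this section $\kappa=\kappa^\omega\ge\omega_2$, $|\theta|=\kappa$, and there are $\kappa$ plain columns. Let $R$ be a family on $\theta$ and let $H\subseteq R$ be generic. For plain $\eta$ and attached $\xi$ define

$$y_\eta(k)=p(\eta,k),\qquad \varphi_\xi(k)=p(\xi,\,y_{\alpha(\xi)}{\restriction}k),$$

where $p$ is any member of $H$ defined at the cell in question. Such a $p$ exists by density. The value does not depend on $p$, because the cell is active throughout $[r]$ for all sufficiently strong $r\in H$.

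The reals $y_\eta$ are distinct, since two sets from $J$ never cover $\omega$. Hence, for a fixed $\xi$, the sets

$$X_{\xi\eta}=\{k:\varphi_\xi(k)=y_\eta{\restriction}k\},\qquad\eta\text{ plain},$$

are pairwise almost disjoint.

Suppose that we are given distinct columns $\xi_n$ attached to the same $\alpha$, distinct plain columns $\eta_n$, a set $B\subseteq T$ and a function $g\in\omega^\omega$. We shall want to force

$$\omega\subseteq_*B[y_\alpha]\cup\bigcup_{n<\omega}\big(X_{\xi_n\eta_n}\setminus g(n)\big).\tag{2.1}$$

**2.2. Lemma.** *Let $\mathcal C$ be a countable coherent set of patterns whose shapes at the columns $\xi_n$ are all almost contained in $B$. Then there is a pattern $q$ on the columns $\xi_n,\eta_n$ which has finite shapes, is coherent with all members of $\mathcal C$, and is such that every family on $\theta$ containing $q$ forces (2.1).*

**Proof.** Write $\mathcal C=\{c_i:i<\omega\}$. Choose $a_0<a_1<\dots$ so that $a_n\ge g(n)$ and $B$ contains all nodes of length $\ge a_n$ in the shapes of $c_0,\dots,c_n$ at $\xi_n$. Define $w_n\in2^{a_{n+1}}$ by $w_n(k)=c_i(\eta_n,k)$ for the least $i$ for which this is defined, and $w_n(k)=0$ if there is no such $i$. Put

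$$q(\eta_n,k)=w_n(k)\quad\text{for }k<a_{n+1},$$
$$q(\xi_n,t)=w_n{\restriction}|t|\quad\text{for }t\notin B,\ a_n\le|t|<a_{n+1}.$$

In the plain columns, $q$ disagrees with $c_i$ only where some $c_j$, $j<i$, does. In the columns $\xi_n$ with $n\ge i$, the domains of $q$ and $c_i$ are disjoint. So $q$ is coherent with $c_i$.

If $q\in R$, then the generic filter contains some $q-e$. For almost all $n$ the set $e$ misses the columns $\xi_n$ and $\eta_n$. For such $n$ we have $w_n\subseteq y_{\eta_n}$, and $\varphi_{\xi_n}(k)=w_n{\restriction}k$ for all $k\in[a_n,a_{n+1})\setminus B[y_\alpha]$. This gives (2.1). QED

**Definition.** *A family $R$ on $\theta$ is covering if the following holds. Let $\alpha$ be plain, let $\mathcal I$ be admissible, and let $F$ assign to each attached column a set of fewer than $\kappa$ columns. Then there are distinct columns $\xi_n$ attached to $\alpha$ and distinct plain columns $\eta_n\notin F(\xi_n)$ such that for every $g\in\omega^\omega$ there is a $B\in\mathcal I$ for which $R$ forces (2.1).*

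**2.3. Theorem.** *Assume CH. Every good covering family $R$ on $\theta$ forces $\mathfrak c=\kappa$ and $(*)$.*

**Proof.** The forcing is ccc, has size at most $\kappa^\omega=\kappa$, and adds $\kappa$ distinct reals. So it forces $\mathfrak c=\kappa$.

Let $\lambda$ be regular, $\omega_2\le\lambda\le\kappa$. Suppose that $r$ forces that $\dot I$ is a proper $P$-ideal with no almost disjoint family of $\lambda$ positive sets. We make two observations.

(i) If the sets $\dot A_\eta$ are forced to be pairwise almost disjoint, then $r\Vdash\dot A_\eta\in\dot I$ for all but fewer than $\lambda$ indices $\eta$. This follows from ccc and the regularity of $\lambda$.

(ii) If $r\Vdash\dot A_n\in\dot I$ for all $n<\omega$, then $r\Vdash\bigcup_n(\dot A_n\setminus g(n))\in\dot I$ for some ground model function $g$. Indeed, some name $\dot g$ works, and so does any $g$ forced to dominate it eventually. Apply Lemma 1.4(c).

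There are only $\omega_1$ sequences $a$ in the ground model. By (1.1) and (i), there is a plain $\alpha$ such that $r\Vdash S_a[y_\alpha]\in\dot I$ for all of them. Put

$$\mathcal I=\{E\subseteq T:\ r\Vdash E[y_\alpha]\in\dot I\}.$$

If $E_n\in\mathcal I$ for all $n$, then (ii) gives a $g$ with $\bigcup_n\{t\in E_n:|t|\ge g(n)\}\in\mathcal I$. Thus $\mathcal I$ is an admissible ideal of the ground model.

Let $F(\xi)$ be the set of plain $\eta$ for which $r$ does not force $X_{\xi\eta}\in\dot I$. By (i), $|F(\xi)|<\lambda$. Take $\xi_n,\eta_n$ as in the definition of a covering family. By (ii) there is a $g$ such that

$$r\Vdash\bigcup_n\big(X_{\xi_n\eta_n}\setminus g(n)\big)\in\dot I.$$

For the corresponding $B\in\mathcal I$, formula (2.1) gives $r\Vdash\omega\in\dot I$, a contradiction.

If $\kappa$ is regular, we are done. Otherwise work in the extension, and let $\lambda_i$, $i<\operatorname{cf}\kappa$, be regular cardinals $\ge\omega_2$ cofinal in $\kappa$. Given a proper $P$-ideal $I$, use what has been proved to find almost disjoint positive sets $A_i$, $i<\operatorname{cf}\kappa$. Then apply it to the $P$-ideal $\{A:A\cap A_i\in I\}$ to find $\lambda_i$ almost disjoint positive subsets of $A_i$. Together these subsets form a family of size $\kappa$. QED

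**Sec.3.** It remains to produce good covering families. Both constructions rest on the next lemma. Throughout, $N$ is a countable elementary submodel of $H(\chi)$, for a large regular $\chi$, containing the system of columns.

**3.1. Lemma.** *Let $R$ be a family on $\mu>0$ such that $R_\zeta$ is good for every $\zeta<\mu$. Let $D\subseteq R\times\mathbf C$ be dense open, and let $\mu,R,D\in N$. Put $\rho=\sup(N\cap\mu)$ if $\mu$ is a limit, and $\rho=\mu$ otherwise. Then there is a pattern $q$ below $\rho$ such that*

1. *$q{\restriction}\zeta\in R_\zeta$ for all $\zeta<\rho$;*
2. *$p\subseteq_*q$ for all $p\in R\cap N$;*
3. *$q$ seals $D\cap N$.*

*If $\mu=\xi+1$ with $\xi$ attached, and an admissible ideal $\mathcal I$ contains the shapes at $\xi$ of all members of $R\cap N$, then the shape of $q$ at $\xi$ can be taken in $\mathcal I$.*

**Proof.** Let $\zeta\in N\cap\mu$. Consider a partial order $U\in N$ and a dense open set $D'\subseteq R_\zeta\times U$ with $D'\in N$. For each $u\in U\cap N$, the model $N$ contains a maximal antichain of conditions $r$ such that $(r,u')\in D'$ for some $u'\le u$. This antichain is countable, so its members and suitable witnesses $u'$ lie in $N$. Hence $D'\cap N$ generates a dense open subset of $R_\zeta\times(U\cap N)$.

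By Lemma 1.4(a) there is a $b_\zeta\in R_\zeta$ sealing all the open sets so generated. Since the sets $D'$ are open, $b_\zeta$ seals each $D'\cap N$, with respect to the order $U\cap N$. By (G1) we may assume that $b_\zeta$ almost contains every member of $R_\zeta\cap N$.

*Claim. Let $\zeta\in N\cap\mu$ and $b_\zeta\subseteq_*b\in R_\zeta$. Let $e$ be finite, $u\in\mathbf C$, and let $v\in R\cap N$ be a pattern on the columns in $[\zeta,\mu)$. Then there are $u'\le u$ and a pattern $v'\supseteq v$ in $R\cap N$, on the same interval of columns, such that $[(b\cup v')-e]$ is covered by finitely many sets $[p]$ with $(p,u')\in D\cap N$.*

Let $e'$ consist of the cells of $e\cap N$ in the columns from $[\zeta,\mu)$. Let $U$ consist of the pairs $(w,t)$, where $t\in\mathbf C$ and $w\in R$ is a pattern on $[\zeta,\mu)$ whose domain misses $e'$. Order $U$ by reverse inclusion in both coordinates. Put

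$$D'=\{(r,(w,t))\in R_\zeta\times U:\ (r\cup s\cup w,\,t)\in D\text{ for every pattern }s\text{ with domain }e'\}.$$

This set is open and belongs to $N$. It is also dense. To see this, go through the finitely many $s$, each time using Lemma 1.3 to extend $(r\cup s\cup w,t)$, by inclusion, to a member of $D$.

Since $b$ seals $D'\cap N$, there are $(w,u')\le(v-e',u)$ and $r_1,\dots,r_m$, all in $N$, such that $(r_i,(w,u'))\in D'$ and the sets $[r_i]$ cover $[b-e]$. Put $v'=v\cup w$. The domain of $w$ lies in $N$, so it misses $e$. Thus every $z\in[(b\cup v')-e]$ belongs to some $[r_i\cup s\cup w]$, with $s=z{\restriction}e'$. This proves the Claim.

Enumerate $R\cap N$ as $\{p_j:j<\omega\}$.

*Case 1: $\mu$ is a limit.* Choose $0=\zeta_0<\zeta_1<\dots$ in $N$ with supremum $\rho$, and put $K_j=[\zeta_j,\zeta_{j+1})$. By (G1) for $R_{\zeta_{j+1}}$, there is a pattern $w_j\in R$ on $K_j$ which almost contains the restrictions to $K_j$ of all the $b_{\zeta_i}$ and all the $p_i$. Let $Z$ be the countable set of cells lying in $N$ or in some $\operatorname{dom}w_j$. List all pairs $(e,u)$, with $e\subseteq Z$ finite and $u\in\mathbf C$, as $(e_j,u_j)$, $j<\omega$.

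We define $q$ on each $K_j$ as a finite modification of $w_j$. At the same time we define patterns $v_j\in R\cap N$ on $[\zeta_j,\mu)$, starting with $v_0=\emptyset$. Suppose that $q{\restriction}\zeta_j$ and $v_j$ are given. Note that $b_{\zeta_j}\subseteq_*q{\restriction}\zeta_j\in R_{\zeta_j}$.

Extend $v_j$ by the values of $p_j$ at those cells in columns $\ge\zeta_j$ where $v_j$ is undefined. Apply the Claim to this extension and to $q{\restriction}\zeta_j$, $e_j$, $u_j$, obtaining $v'$. On $K_j$, let $q$ be $w_j$ overwritten by $v'$. This is a finite change, since $v'\in R\cap N$. Let $v_{j+1}$ be the part of $v'$ in the columns $\ge\zeta_{j+1}$.

The resulting $q$ satisfies 1 and has domain contained in $Z$. It contains each of the patterns $v'$, which gives 3. Finally, $p_j$ is almost contained in $q$ below $\zeta_j$ by the choice of the $w_i$. On the remaining columns it is almost contained in the $v'$ of step $j$. This gives 2.

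*Case 2: $\mu=\xi+1$.* If $\xi$ is plain, put $\mathcal I=J$. If $\xi$ is attached and no ideal is prescribed, put $\mathcal I=\mathcal P(T)$. Choose $B\in\mathcal I$ almost containing the shapes of all the $p_j$ at $\xi$. List all pairs $(e,u)$, where $u\in\mathbf C$ and $e$ is a finite set of cells from $N\cup\operatorname{dom}b_\xi$, as $(e_h,u_h)$, $h<\omega$, each pair infinitely often.

We define $0=a_0<a_1<\dots$ and patterns $\emptyset=v_0\subseteq v_1\subseteq\dots$ in $R\cap N$ on the column $\xi$. At step $i$ put $h=|s_i|$. Extend $v_i$ by the values of $p_i$ at the cells of the column $\xi$ where $v_i$ is undefined. Apply the Claim to this extension, with $b=b_\xi$ and with

$$e^i=e_h\cup\{\text{cells of the column }\xi\text{ of height}<a_i\}$$

in place of $e$. As $u$ take $u_h$ if $s_i$ is the first node of length $h$, and otherwise the element $u'$ obtained at step $i-1$. Let $v_{i+1}$ be the resulting $v'$. Choose $a_{i+1}>a_i$ above the heights of the finitely many cells of $\operatorname{dom}v_{i+1}$ outside $B$.

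Take $S\in\mathcal I$ for the sequence $a$ as in Lemma 1.2. Let $q$ be the union of $b_\xi$ and the restriction of $\bigcup_iv_i$ to $B\cup S$. Conditions 1 and 2 hold, and the shape of $q$ at $\xi$ is in $\mathcal I$.

To check 3, let $h\ge1$ and $z\in[q-e_h]$, and take $i$ as in Lemma 1.2. Each cell in the domain of $v_{i+1}-e^i$ which is active for $z$ lies in $B\cup S$ and outside $e_h$. Hence $z\in[(b_\xi\cup v_{i+1})-e^i]$. There are only finitely many $i$ with $|s_i|=h$, and $D$ is open. So $[q-e_h]$ is covered by finitely many sets $[p]$ with $(p,u')\in D\cap N$, where $u'\le u_h$ is the element obtained at the last of these steps. QED

**Sec.4.** We prove Theorem A. Let $\theta$ be the ordinal product $\kappa\cdot\omega_2$, so that $\operatorname{cf}\theta=\omega_2$. The columns below $\kappa$ are plain. For $0<\nu<\omega_2$ and $\alpha<\kappa$, the column $\kappa\cdot\nu+\alpha$ is attached to $\alpha$. We add the required family by countable approximations.

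**Definition.** *By recursion on $\mu\le\theta$, let $\mathbf S_\mu$ consist of the pairs $\sigma=(\mathcal C_\sigma,\Pi_\sigma)$ with the following properties.*

1. *$\mathcal C_\sigma$ is a nonempty countable coherent set of patterns below $\mu$, closed under the restrictions $c\mapsto c{\restriction}\xi$.*
2. *$\Pi_\sigma$ is a countable set of pairs $(\xi,\dot{\mathcal I})$, called promises. Here $\kappa\le\xi<\mu$, and $\dot{\mathcal I}$ is an $\mathbf S_\xi$-name forced to be an admissible ideal.*
3. *If $(\xi,\dot{\mathcal I})\in\Pi_\sigma$, then $\sigma{\restriction}\xi$ belongs to $\mathbf S_\xi$ and forces that the shapes at $\xi$ of all members of $\mathcal C_\sigma$ belong to $\dot{\mathcal I}$.*

*Here $\sigma{\restriction}\xi$ consists of the patterns and the promises of $\sigma$ below $\xi$. The order is reverse inclusion in both coordinates.*

We use only names consisting of pairs $(\check E,\tau)$ with $E\subseteq T$, so each $\mathbf S_\mu$ is a set. Unions of conditions are taken coordinatewise. Put $\mathbf S=\mathbf S_\theta$.

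**4.1. Lemma.** (a) *The union of a decreasing $\omega$-sequence of conditions is a condition.*

(b) *If $\xi<\mu$, $\sigma\in\mathbf S_\mu$, and $\tau\le\sigma{\restriction}\xi$ in $\mathbf S_\xi$, then $\sigma\cup\tau\in\mathbf S_\mu$. Hence $\mathbf S_\xi$ is a complete subforcing of $\mathbf S_\mu$.*

(c) *$\mathbf S$ has the $\omega_2$-chain condition.*

**Proof.** In each part we show by induction that the restrictions of the proposed union are conditions. They then force whatever the restrictions of its constituents force.

(a) Any two patterns, and any pattern and promise, already occur together in one term of the sequence.

(b) A pattern of $\tau$ is coherent with $c\in\mathcal C_\sigma$ because $c{\restriction}\xi\in\mathcal C_\tau$. The promises and shapes of the union below $\xi$ are those of $\tau$. From $\xi$ on they are those of $\sigma$.

(c) Let $\omega_2$ conditions be given. By CH we may assume that the countable sets of columns occurring in their patterns and promises form a $\Delta$-system with root $\Delta$. We may also assume that the set of restrictions of the patterns to $\Delta$ is the same for all of them. The patterns of two such conditions $\sigma,\sigma'$ are then coherent. If $\sigma$ has a promise at $\xi$, then each shape of $\sigma'$ at $\xi$ is empty or is a shape of $\sigma$ at $\xi$, and symmetrically. So $\sigma\cup\sigma'$ is a condition. QED

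Thus $\mathbf S$ adds no countable sequences of ordinals, and it preserves cofinalities, CH and $\kappa^\omega=\kappa$. For a generic $G\subseteq\mathbf S$ put

$$R=\Big\langle\bigcup_{\sigma\in G}\mathcal C_\sigma\Big\rangle.$$

This is a family on $\theta$. If a promise $(\xi,\dot{\mathcal I})$ occurs in $G$, then the shapes at $\xi$ of all members of $R$ belong to the value of $\dot{\mathcal I}$.

**4.2. Lemma.** *For every $\mu\le\theta$, the forcing $\mathbf S$ forces that $R_\mu$ is good.*

**Proof.** We use induction on $\mu$; the case $\mu=0$ is trivial. Fix a condition $\sigma_0$, a name $\dot D$ for a dense open subset of $R_\mu\times\mathbf C$, and a name $\dot{\mathcal P}$ for a countable subset of $R_\mu$. Let $N$ contain these objects, $\mu$ and $\mathbf S$.

Let $\sigma\le\sigma_0$ be the union of a decreasing sequence in $\mathbf S\cap N$ which meets all dense sets belonging to $N$. Then $\mathcal C_\sigma\subseteq N$. The condition $\sigma$ decides $\dot D\cap N$ and $R_\mu\cap N$, and it decides $\dot{\mathcal P}$ to be a subset of $N$.

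Take a generic $G$ containing $\sigma$. We have $N[G]\cap V=N$. Apply Lemma 3.1 in $V[G]$ to $R_\mu$, $D$ and $N[G]$. If $\mu=\xi+1$ with $\xi$ attached, let $\mathcal I$ be the intersection of the countably many ideals promised by $\sigma$ at $\xi$ (or $\mathcal P(T)$, if there are none). We obtain a pattern $q$ below $\rho$, and $q\in V$ since it is countable.

Let $\langle\zeta_j\rangle$ be increasing and cofinal in $\rho$ if $\mu$ is a limit. If $\mu=\xi+1$, put $\zeta_j=\xi$ for all $j$. The filter $G$ is countably directed, so it contains a $\tau\le\sigma$ such that $q{\restriction}\zeta_j\in\langle\mathcal C_\tau\rangle$ for all $j$. In the successor case we also arrange that $\tau{\restriction}\xi$ forces the shape of $q$ at $\xi$ into each ideal promised by $\sigma$ at $\xi$. By Lemma 4.1,

$$\sigma'=\sigma\cup\bigcup_j\tau{\restriction}\zeta_j$$

is a condition. Add $q$ and its restrictions to $\mathcal C_{\sigma'}$. We check that the result is again a condition.

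The pattern $q$ is coherent with each $c\in\mathcal C_\sigma$, because $c{\restriction}\mu\subseteq_*q$. It is coherent with the patterns of $\tau{\restriction}\zeta_j$ by the choice of $\tau$. At a column below $\zeta_j$, the shape of $q$ is almost covered by finitely many shapes of $\tau{\restriction}\zeta_j$, so the promises there are kept. In the successor case the promises at $\xi$ are kept by the choice of $\tau$. At the columns $\ge\rho$ the shapes of $q$ are empty.

The new condition belongs to $V$ and extends $\sigma$. It forces that $q\in R_\mu$, that $q$ seals $\dot D$, and that $q$ almost contains every member of $\dot{\mathcal P}$. Since $\sigma_0$ was arbitrary, the lemma follows. QED

**4.3. Lemma.** *In $V[G]$ the family $R$ is covering.*

**Proof.** Let $\alpha,\mathcal I,F\in V[G]$ be given. The ideal $\mathcal I$ is a subset of a ground model set of size $\omega_1$. By the chain condition and $\operatorname{cf}\theta=\omega_2$, it has an $\mathbf S_\nu$-name $\dot{\mathcal I}$ for some $\nu<\theta$. No reals are added, so $\mathcal I$ is admissible already in the extension by $\mathbf S_\nu$. We may assume that $\dot{\mathcal I}$ is forced to be admissible, by letting it denote $\mathcal P(T)$ otherwise.

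A promise can be added to a condition at any attached column which the condition does not mention. Hence some $\sigma_0\in G$ contains promises $(\xi_n,\dot{\mathcal I})$, where $\nu<\xi_0<\xi_1<\dots$ are attached to $\alpha$. Choose distinct plain columns $\eta_n\notin F(\xi_n)$, and let $g\in\omega^\omega$. These objects belong to $V$.

Consider any $\sigma\le\sigma_0$. The condition $\sigma{\restriction}\xi_n$ forces the shapes of $\sigma$ at $\xi_n$ into $\dot{\mathcal I}$. As $\dot{\mathcal I}$ is an $\mathbf S_{\xi_0}$-name, Lemma 4.1(b) shows that $\sigma{\restriction}\xi_0$ already forces this. So there are $\tau\le\sigma{\restriction}\xi_0$ in $\mathbf S_{\xi_0}$ and a set $B$ almost containing all these shapes, for all $n$, such that $\tau\Vdash B\in\dot{\mathcal I}$.

The condition $\sigma\cup\tau$ has the same shapes at the columns $\xi_n$ as $\sigma$. Apply Lemma 2.2 to its patterns, and add the resulting $q$ together with its restrictions. The shapes of $q$ are finite, so we get a condition. By density, $G$ contains a condition of this form. Then $B\in\mathcal I$ and $R$ forces (2.1). QED

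Theorem 2.3 now applies in $V[G]$. Hence the iteration $\mathbf S*\dot R$ proves Theorem A.

**Sec.5.** We prove Theorem B by constructing the family in the ground model. Let $\theta=\kappa=\omega_2$, and let the even ordinals be plain. Since CH holds and $2^{\omega_1}=\omega_2$, there are at most $\omega_2$ admissible ideals. Assign to each odd $\xi$ an even $\alpha(\xi)<\xi$ and an admissible ideal $\mathcal I_\xi$, so that each pair $(\alpha,\mathcal I)$ is assigned to unboundedly many columns. Fix the following objects.

- Sets $A_\delta\subseteq\delta\times\delta$, for $\delta<\omega_1$, such that for every $A\subseteq\omega_1\times\omega_1$ the set $\{\delta:A\cap(\delta\times\delta)=A_\delta\}$ is stationary.
- Closed unbounded sets $C_\mu\subseteq\mu$ of order type at most $\omega_1$, for limit $\mu<\omega_2$, such that $C_\rho=C_\mu\cap\rho$ whenever $\rho$ is a limit point of $C_\mu$. Let $c_\mu(i)$ be the $i$-th element of $C_\mu$.
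- For each $\mu<\omega_2$, a map $f_\mu$ from $\omega_1$ onto the set of pairs $(p,u)$, where $p$ is a pattern below $\mu$ and $u\in\mathbf C$.

Say that $q$ *settles* a set of such pairs if it seals this set and almost contains every pattern occurring in it.

We define families $R_\mu$ on $\mu\le\omega_2$, each restricting to the earlier ones, whose shapes at every odd $\xi$ lie in $\mathcal I_\xi$. Put $R_0=\{\emptyset\}$. If $\operatorname{cf}\mu>\omega$, put $R_\mu=\bigcup_{\xi<\mu}R_\xi$. If $\mu$ is a successor or has cofinality $\omega$, we choose patterns $q_i$, $i<\omega_1$, and put

$$R_\mu=\Big\langle\bigcup_{\xi<\mu}R_\xi\cup\{q_i:i<\omega_1\}\Big\rangle.$$

Call a pattern $q$ below $\mu$ *acceptable at step $i$* if $q{\restriction}\xi\in R_\xi$ for all $\xi<\mu$, its shape at each odd $\xi$ lies in $\mathcal I_\xi$, and it is coherent with $q_j$ for all $j<i$. The empty pattern is always acceptable. We take $q_i$ acceptable at step $i$ according to the following rules, and put $q_i=\emptyset$ when no rule supplies a pattern.

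(a) Let $\operatorname{cf}\mu=\omega$, and let $\delta<\omega_1$ be the order type of $C_\mu$. If possible, $q_0$ settles $\{f_{c_\mu(i)}(j):(i,j)\in A_\delta\}$.

(b) At a nonzero limit step $\delta$, if possible, $q_\delta$ settles $\{f_\mu(j):(0,j)\in A_\delta\}$.

(c) Let $\operatorname{cf}\mu=\omega$. Consider the pairs consisting of a function $g\in\omega^\omega$ and a sequence $\xi_0<\eta_0<\xi_1<\eta_1<\dots$ with supremum $\mu$, where the $\eta_n$ are even and all the $\xi_n$ are assigned the same $(\alpha,\mathcal I)$. There are at most $\omega_1$ such pairs, and we treat each at some successor step $i$. Choose $B\in\mathcal I$ almost containing the shapes of all the $q_j$, $j<i$, at all the $\xi_n$. Let $q_i$ be given by Lemma 2.2 for $\mathcal C=\{q_j:j<i\}$. It is acceptable, since $q_i{\restriction}\xi$ is finite for every $\xi<\mu$.

**5.1. Lemma.** *The family $R_\mu$ is good for every $\mu\le\omega_2$.*

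**Proof.** We use induction on $\mu>0$. First let $\mu<\omega_2$, and let $D\subseteq R_\mu\times\mathbf C$ be dense open. It suffices to show that every countable set is contained in some $N$ for which a member of $R_\mu$ settles $D\cap N$. This gives (G2), and for $D=R_\mu\times\mathbf C$ it gives (G1). We always take $N$ to contain $\mu$, $D$ and the whole construction, and we write $\delta=N\cap\omega_1$.

Suppose that $\mu$ is a successor or has cofinality $\omega$. Choose $N$ so that $A_\delta$ guesses the set $\{(0,j):f_\mu(j)\in D\}$. Then the set considered in (b) at step $\delta$ is $D\cap N$. Lemma 3.1, with $\mathcal I=\mathcal I_\xi$ if $\mu=\xi+1$ and $\xi$ is odd, gives a pattern settling $D\cap N$. This pattern is acceptable at step $\delta$, because $q_j\in R_\mu\cap N$ for all $j<\delta$. Hence $q_\delta$ settles $D\cap N$.

Suppose that $\operatorname{cf}\mu=\omega_1$. Choose $N$ so that $A_\delta$ guesses the set $\{(i,j):f_{c_\mu(i)}(j)\in D\}$. The ordinal $\rho=\sup(N\cap\mu)$ equals $c_\mu(\delta)$. It has cofinality $\omega$, and $C_\rho=C_\mu\cap\rho$ has order type $\delta$. By elementarity, the set considered in (a) at stage $\rho$ is exactly $D\cap N$. Lemma 3.1, applied to $R_\mu$, gives a pattern which settles $D\cap N$ and is acceptable at step $0$ of stage $\rho$. Hence the pattern $q_0$ chosen at that stage settles $D\cap N$, and it belongs to $R_\rho\subseteq R_\mu$.

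Finally let $\mu=\omega_2$. Any $\omega_1$ conditions lie in some $R_\xi$ with $\xi<\omega_2$, so $R_{\omega_2}$ satisfies (G1) and is ccc. Let $D\subseteq R_{\omega_2}\times\mathbf C$ be dense open. For each $u\in\mathbf C$ take a maximal antichain of conditions $r$ such that $(r,u')\in D$ for some $u'\le u$. All these antichains lie in one $R_\xi$. Then $D\cap(R_\xi\times\mathbf C)$ is dense open in $R_\xi\times\mathbf C$, and a pattern sealing it also seals $D$. QED

The family $R_{\omega_2}$ is covering. Indeed, given $\alpha$, $\mathcal I$ and $F$, choose $\xi_0<\eta_0<\xi_1<\dots$ so that each $\xi_n$ is assigned $(\alpha,\mathcal I)$ and each $\eta_n$ is even and outside $F(\xi_n)$. Every $g$ was treated by rule (c) at the stage $\sup_n\xi_n$. Lemma 1.4 and Theorem 2.3 now give Theorem B.

**5.2. Corollary.** *Assume $V=L$, and let $\kappa\ge\omega_2$ have uncountable cofinality. In some ccc extension, $\mathfrak c=\kappa$ and every nonempty closed $P$-set in $\omega^*$ has cellularity at least $\omega_2$.*

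**Proof.** Add $\kappa$ random reals to the model of Theorem B. Suppose that $r$ forces that $\dot I$ is a proper $P$-ideal with no almost disjoint family of $\omega_2$ positive sets. Observations (i) and (ii) from the proof of Theorem 2.3 hold for the measure algebra, with $\lambda=\omega_2$. By (ii), $\{A:r\Vdash A\in\dot I\}$ is a proper $P$-ideal in the model of Theorem B. By (i), it has no almost disjoint family of $\omega_2$ positive sets. This contradicts $(*)$. QED

Two questions are not settled here. All our models satisfy $\mathfrak d=\omega_1$, and we do not know whether $(*)$ is consistent with $\mathfrak d>\omega_1$. Nor do we know whether $(*)$ can hold in a ccc extension of $L$ with $\mathfrak c>\omega_2$.
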